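\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\allowdisplaybreaks

\begin{document}

\title[A short proof of the Pan--Sun identities]{A short proof of the Pan--Sun identities\\ for Bernoulli and Euler polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B68; Secondary 05A19}

\begin{abstract}
We prove Pan and Sun's two-variable extensions of Miki's and Matiyasevich's identities by cutting the unit square along its diagonal. The only property of Bernoulli polynomials used is $\int_0^1B_n(x+t)\,dt=x^n$. A variant gives the companion identities for Euler polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The Bernoulli polynomials $B_n(x)$ and the Bernoulli numbers $B_n=B_n(0)$ are defined by
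\[
\frac{ze^{xz}}{e^z-1}=\sum_{n=0}^\infty B_n(x)\frac{z^n}{n!}.
\]
Write $H_n=1+1/2+\cdots+1/n$. By means of congruences, Miki \cite{Mi} showed in 1978 that
\begin{equation}\label{miki}
\sum_{k=2}^{n-2}\frac{B_kB_{n-k}}{k(n-k)}-\sum_{l=2}^{n-2}\binom nl\frac{B_lB_{n-l}}{l(n-l)}=\frac2nH_nB_n\qquad(n\ge4).
\end{equation}
A $p$-adic proof is due to Shiratani and Yokoyama \cite{SY}, and a proof through Stirling numbers to Gessel \cite{Ge}. In 1997 Matiyasevich \cite{Ma} discovered the related identity
\begin{equation}\label{mat}
(n+2)\sum_{k=2}^{n-2}B_kB_{n-k}-2\sum_{l=2}^{n-2}\binom{n+2}lB_lB_{n-l}=n(n+1)B_n\qquad(n\ge4).
\end{equation}
Dunne and Schubert \cite{DS} derived both from generating functions.

In 2004 Pan and Sun \cite[Theorem 1.1]{PS} obtained the following extension, which is the theorem we reprove.

\begin{theorem}[Pan and Sun]\label{main}
For every integer $n>1$,
\begin{equation}\label{B1}
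\begin{aligned}
&\sum_{k=1}^{n-1}\frac{B_k(x)B_{n-k}(y)}{k(n-k)}
-\sum_{l=1}^n\binom{n-1}{l-1}\frac{B_l(x-y)B_{n-l}(y)+B_l(y-x)B_{n-l}(x)}{l^2}\\
&\qquad=\frac{H_{n-1}}n\bigl(B_n(x)+B_n(y)\bigr)+\frac{B_n(x)-B_n(y)}{n(x-y)}
\end{aligned}
\end{equation}
and
\begin{equation}\label{B2}
\begin{aligned}
&\sum_{k=0}^nB_k(x)B_{n-k}(y)
-\sum_{l=0}^n\binom{n+1}{l+1}\frac{B_l(x-y)B_{n-l}(y)+B_l(y-x)B_{n-l}(x)}{l+2}\\
&\qquad=\frac{B_{n+1}(x)+B_{n+1}(y)}{(x-y)^2}-\frac2{n+2}\cdot\frac{B_{n+2}(x)-B_{n+2}(y)}{(x-y)^3}.
\end{aligned}
\end{equation}
\end{theorem}

These are identities between polynomials in $x$ and $y$. At $x=y=0$ they reduce to \eqref{miki} and \eqref{mat}; see \cite[Section 1]{PS}.

Pan and Sun compare the differences of the two sides of \eqref{B1} under $(x,y)\mapsto(x+1,y+1)$. This requires the addition formula and a double sum evaluated by Chu's identity. As the difference operator has a kernel, they also need a differential recurrence in $n$ for each side. Later they proved a three-parameter relation \cite{SP} from which \eqref{B1} follows by two passages to the limit. Fu, Pan and Zhang \cite{FPZ} deduced that relation from a generating function identity and the Chu--Vandermonde sum. The shortest earlier argument known to us is that of Crabb \cite{Cr} for $x=y$, reproduced in \cite[Section 4]{Hu}. He extracts coefficients from a functional equation for the generating function, separates the extreme terms, and evaluates beta integrals. The same steps can be applied to the two-variable functional equation in \cite{FPZ}. For further treatments of such convolutions see \cite{CZ,Ag,Za,DV}.

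Our proof uses no functional equation, binomial coefficient summation, beta integral, recurrence or limit. About Bernoulli polynomials it needs only the classical formula
\begin{equation}\label{mean}
\int_0^1B_n(x+t)\,dt=x^n,
\end{equation}
which restates the definition because $\int_0^1e^{tz}\,dt=(e^z-1)/z$. We average in three directions: horizontal, vertical and diagonal. Unlike differencing, averaging is invertible, and it removes every Bernoulli polynomial from \eqref{B1} and \eqref{B2}. What remains says that an integral over a square is the sum of the integrals over two triangles.

The Euler polynomials $E_n(x)$ are the polynomials determined by
\[
\tfrac12\bigl(E_n(x)+E_n(x+1)\bigr)=x^n.
\]
This is \eqref{mean} with another average, so the method also gives the second theorem of \cite{PS}.

\begin{theorem}[Pan and Sun]\label{euler}
For every integer $n\ge1$,
\begin{equation}\label{E1}
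\begin{aligned}
&\sum_{k=0}^nE_k(x)E_{n-k}(y)-\frac4{n+2}\cdot\frac{B_{n+2}(x)-B_{n+2}(y)}{x-y}\\
&\qquad=-2\sum_{l=0}^{n+1}\binom{n+1}l\frac{E_l(x-y)B_{n+1-l}(y)+E_l(y-x)B_{n+1-l}(x)}{l+1},
\end{aligned}
\end{equation}
\begin{equation}\label{E2}
\begin{aligned}
&\sum_{k=1}^n\frac{B_k(x)}kE_{n-k}(y)-H_nE_n(y)-\frac{E_n(x)-E_n(y)}{x-y}\\
&\qquad=\sum_{l=1}^n\binom nl\left(\frac{B_l(x-y)}lE_{n-l}(y)-\frac{E_{l-1}(y-x)}2E_{n-l}(x)\right),
\end{aligned}
\end{equation}
and
\begin{equation}\label{E3}
\begin{aligned}
&\sum_{k=0}^nB_k(x)E_{n-k}(y)-(n+1)\left(\frac{E_n(x)}{x-y}+E_n(y)\right)+\frac{E_{n+1}(x)-E_{n+1}(y)}{(x-y)^2}\\
&\qquad=\sum_{l=1}^n\binom{n+1}{l+1}\left(B_l(x-y)E_{n-l}(y)-\frac{E_{l-1}(y-x)}2E_{n-l}(x)\right).
\end{aligned}
\end{equation}
\end{theorem}

Section 2 contains the proofs, which rely on none of the works cited. In Section 3 we relate the argument to earlier ideas and apply it to the gamma function identity of \cite{PS}.

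\section{Proofs of Theorems \ref{main} and \ref{euler}}

For $f\in\mathbb C[x,y]$ put
\[
Uf=\int_0^1f(x+t,y)\,dt,\qquad Vf=\int_0^1f(x,y+t)\,dt,\qquad Wf=\int_0^1f(x+t,y+t)\,dt.
\]

\begin{lemma}\label{rules}
The operators $U,V,W$ are commuting linear bijections of $\mathbb C[x,y]$, and $W$ commutes with multiplication by $x-y$. For $i,j\ge0$ we have $W^{-1}x^j=B_j(x)$, $W^{-1}y^j=B_j(y)$ and
\begin{equation}\label{sub}
\begin{aligned}
(UV)^{-1}\bigl(x^iy^j\bigr)&=B_i(x)B_j(y),\\
(UW)^{-1}\bigl((x-y)^iy^j\bigr)&=B_i(x-y)B_j(y),\\
(VW)^{-1}\bigl((y-x)^ix^j\bigr)&=B_i(y-x)B_j(x).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The operators commute because translations do. They are bijective because they change each monomial only by terms of lower degree. The translations in $W$ fix $x-y$. The formulas now follow from \eqref{mean}; for example,
\[
B_i(x-y)B_j(y)\ \overset{W}{\longmapsto}\ B_i(x-y)y^j\ \overset{U}{\longmapsto}\ (x-y)^iy^j.\qedhere
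\]
\end{proof}

\begin{lemma}\label{square}
If $P,Q,R\in\mathbb C[x,y]$ satisfy $\partial_xP=\partial_yQ=R$, then
\begin{equation}\label{key}
(UV)^{-1}(P+Q)-(UW)^{-1}P-(VW)^{-1}Q=W^{-1}R.
\end{equation}
\end{lemma}

\begin{proof}
The integral of $R(x+s,y+t)$ over the square $0\le s,t\le1$ is $UVR$. The triangle $s\le t$ contributes
\[
\int_0^1\!\!\int_0^tR(x+s,y+t)\,ds\,dt=\int_0^1\bigl(P(x+t,y+t)-P(x,y+t)\bigr)\,dt=WP-VP,
\]
and likewise the triangle $t\le s$ contributes $WQ-UQ$. Hence $W(P+Q)-VP-UQ=UVR$. Now apply $(UVW)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The geometric sum and the binomial theorem give two expansions of the symmetric polynomial
\begin{equation}\label{d}
d_n(x,y)=\frac{x^n-y^n}{x-y}=\sum_{k=1}^nx^{k-1}y^{n-k}=\sum_{l=1}^n\binom nl(x-y)^{l-1}y^{n-l}.
\end{equation}

(a) Take $P=\int_y^xd_n(t,y)\,dt$ and $Q(x,y)=P(y,x)$, so that $\partial_xP=\partial_yQ=d_n$. Integrating \eqref{d} term by term, we get
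\begin{equation}\label{P}
P=\sum_{k=1}^n\frac{x^k-y^k}k\,y^{n-k}=\sum_{l=1}^n\binom nl\frac{(x-y)^ly^{n-l}}l.
\end{equation}
When the first sum is added to the corresponding sum for $Q$, the terms with $k=n$ cancel, and so
\[
P+Q=\sum_{k=1}^{n-1}\left(\frac1k+\frac1{n-k}\right)x^ky^{n-k}-H_{n-1}(x^n+y^n).
\]
Use this in the first term of \eqref{key}, and the second sum of \eqref{P} in the next two. By Lemma \ref{rules} the result is
\begin{align*}
&\sum_{k=1}^{n-1}\frac{n}{k(n-k)}B_k(x)B_{n-k}(y)-H_{n-1}\bigl(B_n(x)+B_n(y)\bigr)\\
&\qquad-\sum_{l=1}^n\binom nl\frac{B_l(x-y)B_{n-l}(y)+B_l(y-x)B_{n-l}(x)}l=\frac{B_n(x)-B_n(y)}{x-y}.
\end{align*}
Since $\binom nl=\frac nl\binom{n-1}{l-1}$, this is \eqref{B1} multiplied by $n$.

(b) Let $m=n+2$, and take $P=\partial_yd_m$ and $Q=\partial_xd_m$. Again $Q(x,y)=P(y,x)$ and $\partial_xP=\partial_yQ$. By the quotient rule and \eqref{d},
\begin{equation}\label{dy}
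P=\partial_yd_m=\frac{d_m-my^{m-1}}{x-y}=\sum_{l=0}^{m-2}\binom m{l+2}(x-y)^ly^{m-2-l}.
\end{equation}
Thus $Q=(mx^{m-1}-d_m)/(x-y)$, and
\[
P+Q=m\sum_{k=0}^nx^ky^{n-k},\qquad
R=\partial_xP=\frac{Q-P}{x-y}=m\,\frac{x^{n+1}+y^{n+1}}{(x-y)^2}-2\,\frac{x^{n+2}-y^{n+2}}{(x-y)^3}.
\]
Insert these expressions in \eqref{key} and use Lemma \ref{rules}. Since $\binom m{l+2}=\frac m{l+2}\binom{n+1}{l+1}$, we obtain \eqref{B2} multiplied by $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euler}]
Let $Xf=f(x+1,y)$ and $Yf=f(x,y+1)$, and put
\[
U_*=\frac{1+X}2,\qquad V_*=\frac{1+Y}2,\qquad W_*=\frac{1+XY}2.
\]
These are $U,V,W$ with the integral replaced by the mean of the values at $t=0$ and $t=1$, so the proof of Lemma \ref{rules} applies unchanged. All six operators are commuting bijections. The operator $W_*^{-1}$ commutes with multiplication by $x-y$ and sends $x^j,y^j$ to $E_j(x),E_j(y)$. In each line of \eqref{sub}, a star on the first operator turns $B_i$ into $E_i$, and a star on the second turns $B_j$ into $E_j$.

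(a) By the fundamental theorem of calculus,
\[
W(\partial_x+\partial_y)=XY-1=4U_*V_*-2U_*-2V_*.
\]
Apply this to $d_{n+2}$, and then apply $(U_*V_*W)^{-1}$. As $(\partial_x+\partial_y)d_{n+2}=(n+2)d_{n+1}$, we get
\[
(n+2)(U_*V_*)^{-1}d_{n+1}-4W^{-1}d_{n+2}=-2(U_*W)^{-1}d_{n+2}-2(V_*W)^{-1}d_{n+2}.
\]
This is \eqref{E1} multiplied by $n+2$, because $d_{n+1}=\sum_{k=0}^nx^ky^{n-k}$ and, by \eqref{d} and symmetry,
\[
\frac{d_{n+2}}{n+2}=\sum_{l=0}^{n+1}\binom{n+1}l\frac{(x-y)^ly^{n+1-l}}{l+1}=\sum_{l=0}^{n+1}\binom{n+1}l\frac{(y-x)^lx^{n+1-l}}{l+1}.
\]

(b) Similarly $U\partial_x=X-1$, so $W_*-V_*=\frac12Y(X-1)=(V_*-\frac12)U\partial_x$. Applying $(UV_*W_*)^{-1}$, we find for any polynomial $P$ and $R=\partial_xP$ that
\begin{equation}\label{mixed}
(UV_*)^{-1}P-W_*^{-1}R=(UW_*)^{-1}P-\tfrac12(V_*W_*)^{-1}R.
\end{equation}
In each of the next two cases, use the first expressions for $P$ and $R$ on the left of \eqref{mixed} and the second expressions on the right. With $P$ as in \eqref{P} we have
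\[
R=\frac{x^n-y^n}{x-y}=\sum_{l=1}^n\binom nl(y-x)^{l-1}x^{n-l},
\]
and \eqref{mixed} becomes \eqref{E2}. With $P=d_{n+1}$ we have
\begin{align*}
P&=\sum_{k=0}^nx^ky^{n-k}=(n+1)y^n+\sum_{l=1}^n\binom{n+1}{l+1}(x-y)^ly^{n-l},\\
R&=\frac{(n+1)x^n}{x-y}-\frac{x^{n+1}-y^{n+1}}{(x-y)^2}=\sum_{l=1}^n\binom{n+1}{l+1}(y-x)^{l-1}x^{n-l}.
\end{align*}
The last line is \eqref{dy}, which holds for all $m\ge2$, with $m=n+1$ and with $x,y$ interchanged. Now \eqref{mixed} becomes \eqref{E3}.
\end{proof}

\section{Final remarks}

Several ingredients above have predecessors. The use of \eqref{mean} to cancel Bernoulli polynomials is standard in umbral calculus; Dilcher and Vignat \cite{DV} use it, together with its Euler analogue, for convolutions with $x=y$. For $P=\partial_yF$ and $Q=\partial_xF$, the dissection in Lemma \ref{square} amounts to
\[
(XY-1)F-(Y-1)F-(X-1)F=(X-1)(Y-1)F.
\]
This elementary relation also underlies the product rule in \cite[Lemma 2.1]{PS}, the operator identity \cite[(3.10)]{DV} and the functional equations in \cite{Cr,FPZ}. A discrete relative of the dissection is the Rota--Baxter identity, which Gubarev \cite{Gu} applied to products of Bernoulli polynomials in one variable. Also, \eqref{d} and \eqref{P} are the counterparts for ordinary powers of the summations in \cite[Lemma 2.2]{PS}. What we have not found elsewhere is the observation that \eqref{B1} and \eqref{B2} are, term for term, the formula \eqref{key} for an integral and a derivative of $(x^n-y^n)/(x-y)$.

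Other choices of $P$ and $Q$ give weighted identities. The following one is essentially a form of the relation of Sun and Pan \cite[Theorem 1.1(ii)]{SP}. Write $\beta(a,b)=\int_0^1u^{a-1}(1-u)^{b-1}\,du$ and $H_n(p,q)=\sum_{k=1}^{n-1}\beta(k+q,p+1)$.

\begin{theorem}\label{beta}
For every integer $n>1$ and all real $p,q\ge0$,
\begin{align*}
&\sum_{k=1}^{n-1}\binom nk\beta(k+p,n-k+q)B_k(x)B_{n-k}(y)\\
&\quad-\sum_{l=1}^n\binom nl\Bigl(\beta(l+p,q+1)B_l(x-y)B_{n-l}(y)+\beta(l+q,p+1)B_l(y-x)B_{n-l}(x)\Bigr)\\
&=H_n(q,p)B_n(x)+H_n(p,q)B_n(y)+n\int_0^1u^p(1-u)^qB_{n-1}\bigl(ux+(1-u)y\bigr)\,du.
\end{align*}
\end{theorem}

\begin{proof}
Put $v=1-u$ and $w=ux+vy=y+u(x-y)=x+v(y-x)$. The polynomials
\begin{align*}
P&=\int_0^1u^{p-1}v^q(w^n-y^n)\,du=\sum_{l=1}^n\binom nl\beta(l+p,q+1)(x-y)^ly^{n-l},\\
Q&=\int_0^1u^pv^{q-1}(w^n-x^n)\,du=\sum_{l=1}^n\binom nl\beta(l+q,p+1)(y-x)^lx^{n-l}
\end{align*}
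satisfy $\partial_xP=\partial_yQ=n\int_0^1u^pv^qw^{n-1}\,du$. Since $u-u^n=v(u+\cdots+u^{n-1})$, and likewise with $u,v$ interchanged,
\begin{align*}
P+Q&=\int_0^1u^{p-1}v^{q-1}(w^n-ux^n-vy^n)\,du\\
&=\sum_{k=1}^{n-1}\binom nk\beta(k+p,n-k+q)x^ky^{n-k}-H_n(q,p)x^n-H_n(p,q)y^n.
\end{align*}
Adding $t$ to both $x$ and $y$ adds $t$ to $w$, so $W^{-1}w^{n-1}=B_{n-1}(w)$ by \eqref{mean}. The assertion now follows from \eqref{sub} and \eqref{key}.
\end{proof}

When $y=x$, the terms with $l=1$ cancel the integral because $B_1=-1/2$. Division by $n$ then gives \cite[Theorem 3.1]{PS}, an extension of an identity of Dunne and Schubert \cite{DS} whose proof is omitted in the preprint.

\end{document}
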